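\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\Op}{O_{\mathbb P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Derivatives of random polynomials]{The semicircle law for derivatives of\\ random polynomials in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be a polynomial whose $n$ roots are i.i.d.\ with law $\mu$ on $\R$. Hoskins and Steinerberger proved that, for fixed $\ell$ and under moment conditions, $p_n^{(n-\ell)}$ is asymptotically a Hermite polynomial, and they asked how fast $\ell$ may grow. We show that the semicircle law holds whenever $\ell\to\infty$ and $\ell=o(n)$, under a condition on $\mu$ that is necessary and sufficient. With finite variance it holds down to individual gaps. The Hermite formula itself holds for $\ell=o(\sqrt n)$ and fails for $\ell\sim c\sqrt n$. For every $\mu$ and all $1\le\ell\le n$, the roots of $p_n^{(n-\ell)}$ are within Kolmogorov distance $O(\ell^{-1/2})$ of a rescaled free convolution power of $\mu$, and this rate is optimal. The main ingredient is deterministic: the roots of any derivative of any real-rooted polynomial interlace the quantiles of a free convolution power.
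\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.} Throughout, $X,x_1,x_2,\dots$ are i.i.d.\ real random variables with law $\mu$, and
$$p_n(x)=\prod_{j=1}^n(x-x_j).$$
The derivative $p_n^{(n-\ell)}$ has $\ell$ real roots $r_1\le\dots\le r_\ell$. The following question goes back to \cite{steini,hs}.
\begin{quote}
\textbf{Problem.} Describe $r_1,\dots,r_\ell$ in terms of $\mu$, whatever the relative size of $\ell$ and $n$.
\end{quote}
There are three regimes.
\begin{enumerate}
\item \textbf{The case $\ell\sim\tau n$ with $0<\tau\le1$.} The roots follow a rescaled free convolution power of $\mu$. This was predicted by Steinerberger \cite{steini3} and proved by Hoskins \& Kabluchko \cite{hk} and Arizmendi, Garza-Vargas \& Perales \cite{agp}; see also \cite{jkm}.
\item \textbf{The case of fixed $\ell$.} Suppose $\E X=0$, $\E X^2=1$ and all moments are finite. Hoskins \& Steinerberger \cite{hs} proved that
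\begin{equation}\label{eq:H}
H_n(x):=n^{\ell/2}\,\frac{\ell!}{n!}\,p_n^{(n-\ell)}\Big(\frac{x}{\sqrt n}\Big)
\end{equation}
is asymptotic to $He_\ell(x+\gamma_n)$ on compact intervals. Here $He_\ell$ is the probabilists' Hermite polynomial and $\gamma_n\to\mathcal N(0,1)$ in law. Letting $\ell\to\infty$ afterwards produces a semicircle.
\item \textbf{The case $1\ll\ell\ll n$.} This was left open in \cite{hs}, where $\ell\sim\log\log n$ is suggested as being within reach and $\ell\sim n/\log\log n$ is raised as a question. It is also asked there how close to a semicircle the roots are when $\ell\sim\varepsilon n$.
\end{enumerate}
We answer both questions by means of inequalities that hold in all three regimes at once.

\subsection{Related results.} For fixed $\ell$, Campbell, O'Rourke \& Renfrew \cite{cor} reduced the hypothesis of \cite{hs} to finite variance. Deterministic versions appear there, in Gorin \& Kleptsyn \cite{gk} and in Campbell \cite{camp}. Arizmendi, Campbell \& Fujie \cite{acf} found the fluctuations around $He_\ell$, as well as the random Appell polynomials that replace $He_\ell$ for heavy tails, again for fixed $\ell$.

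The closest work in method is \cite{gk} and the recent paper of Campbell \& Jalowy \cite{cj}. Gorin \& Kleptsyn apply steepest descent to Cauchy's formula for a derivative and obtain locally equal spacing when $\ell$ is proportional to $n$. Campbell \& Jalowy combine saddle points with free probability to obtain free infinitely divisible limits, and local spacing, for Appell polynomials of Laguerre--P\'olya functions. We use the same integral as \cite{gk}, and the link between its saddle point and free convolution is not ours. Our new observation is that a steepest descent path determines the \emph{sign} of the integral exactly, with no limit taken. For the extreme roots, exact comparisons with free probability are known from the barrier method of Marcus, Spielman \& Srivastava \cite{mss}; see also Ravichandran \cite{ravi}. Theorem~\ref{thm:det} below is a comparison of this kind for every root.

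\section{Main Results}

We write $[p]$ for the uniform probability measure on the roots of a polynomial $p$, counted with multiplicity. We write $\dk$ for the Kolmogorov distance, and
$$\varrho(u)=\frac1{2\pi}\sqrt{4-u^2},\qquad |u|\le2,$$
for the density of the semicircle law. The letters $c,C$ in inequalities denote positive constants.

\begin{thm}[Semicircle law]\label{thm:sc}
Let $\mu$ be arbitrary, let $\ell\to\infty$ with $\ell=o(n)$, and put $L=\lfloor n/\ell\rfloor$. Let $a_n>0$ and $b_n\in\R$. The empirical distribution of the points $(r_i-b_n)/a_n$ converges weakly, in probability, to the semicircle law if and only if
$$\frac1{a_n}\Big(\frac{x_1+\dots+x_L}{L}-b_n\Big)\longrightarrow\mathcal N(0,1)\quad\text{in law}.$$
The equivalence remains true if $\mathcal N(0,1)$ is replaced by any infinitely divisible law and the semicircle by its free counterpart under the Bercovici--Pata bijection.
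\end{thm}

For $\E X=0$ and $\E X^2=1$ one may take $a_n=\sqrt{\ell/n}$ and $b_n=0$. The range is the largest possible, since the limit for $\ell\sim\tau n$ depends on $\mu$. Stable laws give free stable laws.

For $0<\tau\le1$, let $\mu_\tau$ be the image under $y\mapsto\tau y$ of the free convolution power $\mu^{\boxplus1/\tau}$ \cite{ns,bb}. Thus $\mu_1=\mu$, and $\mu_{1/L}$ is the law of the average of $L$ freely independent copies of $X$. Theorem~\ref{thm:sc} is a consequence of an estimate with no hypotheses.

\begin{thm}[Uniform estimate]\label{thm:dkw}
There is an absolute constant $c>0$ such that for every probability measure $\mu$ on $\R$, all $1\le\ell\le n$ and all $\lambda>0$,
$$\mathbb P\Big(\dk\big([p_n^{(n-\ell)}],\,\mu_{\ell/n}\big)\ge\frac{\lambda}{\sqrt\ell}\Big)\le2e^{-c\lambda^2}.$$
\end{thm}

For $\ell=n$ this is the Dvoretzky--Kiefer--Wolfowitz inequality \cite{dkw}. So, up to constants, the $\ell$ remaining roots approximate $\mu_{\ell/n}$ at least as well as $\ell$ independent samples would. The rate $\ell^{-1/2}$ is optimal for every pair $(n,\ell)$; see \S\ref{sec:sharp}. The loss comes entirely from the randomness of the $x_j$, as the next result shows.

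\begin{thm}[Interlacing]\label{thm:det}
Let $p$ be any polynomial of degree $n$ with only real roots, and let $1\le\ell\le n$. Then for every $x\in\R$,
$$\Big|\,\#\big\{\text{roots of }p^{(n-\ell)}\text{ in }(x,\infty)\big\}-\ell\cdot[p]_{\ell/n}\big((x,\infty)\big)\Big|<1 .$$
\end{thm}

In other words, the $i$-th root lies between the quantiles of $[p]_{\ell/n}$ at levels $(i-1)/\ell$ and $i/\ell$. The bound cannot be lowered below $1/2$, because the first term jumps by integers and the second is typically continuous. We also obtain a quantitative answer for $\ell\sim\varepsilon n$.

\begin{cor}
Suppose the roots of $p$ are real with mean $0$, variance $1$ and third absolute moment $\beta$. If the roots of $p^{(n-\ell)}$ are multiplied by $\sqrt{n/\ell}$, their Kolmogorov distance to the semicircle law is at most
$$\frac1\ell+C\beta\sqrt{\frac\ell n},$$
where $C$ is absolute.
\end{cor}

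We now pass to the scale of single roots. Put $\overline x=(x_1+\dots+x_n)/n$.

\begin{thm}[Gaps]\label{thm:gap}
Let $\E X=0$ and $\E X^2=1$, let $\ell\to\infty$ with $\ell=o(n)$, and put $u_i=\sqrt{n/\ell}\,(r_i-\overline x)$. Almost surely, the empirical distribution of the $u_i$ converges to the semicircle law, and for every $\delta>0$,
$$u_{i+1}-u_i=\frac{1+o(1)}{\ell\,\varrho(u_i)}\qquad\text{uniformly over all $i$ with }|u_i|\le2-\delta.$$
\end{thm}

The last theorem concerns the formula of \cite{hs} itself. On a compact interval $He_\ell$ oscillates with amplitude of order $(\ell/e)^{\ell/2}$, so errors are measured against this quantity.

\begin{thm}[Hermite formula]\label{thm:her}
Let $\E X=0$, $\E X^2=1$ and $\E X^4<\infty$. Let $I$ be a compact interval of positive length and let $\ell\to\infty$.
\begin{enumerate}
\item If $\ell=o(\sqrt n)$, then $\gamma_n=-\sqrt n\,\overline x+\ell\,\E X^3/(3\sqrt n)$ tends to $\mathcal N(0,1)$ in law, and
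\begin{equation}\label{eq:her}
(\ell/e)^{-\ell/2}\,\sup_{x\in I}\big|H_n(x)-He_\ell(x+\gamma_n)\big|\longrightarrow0\quad\text{in probability}.
\end{equation}
\item If $\ell/\sqrt n\to c\in(0,\infty)$, then \eqref{eq:her} is false for every such $X$ and every sequence of random variables $\gamma_n$ tending to $\mathcal N(0,1)$ in law.
\end{enumerate}
\end{thm}

\section{Proofs}

We write $k=n-\ell$ and $\tau=\ell/n$. For $\ell=n$, Theorem~\ref{thm:det} is trivial and Theorem~\ref{thm:dkw} is classical, so we assume $0<\tau<1$.

\subsection{Preliminaries} Let $\C_+$ be the open upper half-plane. Arguments of nonzero points in its closure are taken in $[0,\pi]$. For a probability measure $\mu$ on $\R$ and $z\in\C_+$, set
$$G_\mu(z)=\int\frac{d\mu(y)}{z-y},\qquad A_\mu(z)=\int\arg(z-y)\,d\mu(y).$$
Locally, $A_\mu$ is the imaginary part of a primitive of $G_\mu$. As $\eta\downarrow0$,
\begin{equation}\label{eq:bv}
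A_\mu(x+i\eta)\to\pi\mu((x,\infty))+\frac\pi2\mu(\{x\}),\qquad i\eta\,G_\mu(x+i\eta)\to\mu(\{x\}).
\end{equation}
In particular, $\pi\,\dk(\mu,\nu)\le\sup_{\C_+}|A_\mu-A_\nu|$.

We use the subordination theorem of Belinschi \& Bercovici \cite[Theorem 2.5]{bb}. In our normalization it says that for every $\mu$ there is an analytic map $\omega:\C_+\to\C_+$ with $\omega(i\eta)/(i\eta)\to1/\tau$ as $\eta\to\infty$ such that $\omega=\omega(z)$ satisfies
\begin{equation}\label{eq:sub}
G_\mu(\omega)=\frac{1-\tau}{\omega-z},\qquad\tau\,G_{\mu_\tau}(z)=G_\mu(\omega).
\end{equation}

\begin{lem}\label{lem:sub}
For $z\in\C_+$, the point $\omega(z)$ is the only solution in $\C_+$ of the first equation in \eqref{eq:sub}, and $\im\omega>\im z$. The function $q(y)=(\omega-z)/(\omega-y)$ satisfies
\begin{equation}\label{eq:q}
\int q\,d\mu=1-\tau,\qquad\int|q|^2d\mu<1-\tau,\qquad\int|1-q|^2d\mu<\tau.
\end{equation}
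Moreover,
\begin{equation}\label{eq:A}
\tau A_{\mu_\tau}(z)=A_\mu(\omega)-(1-\tau)\arg(\omega-z).
\end{equation}
If $\nu$ is another probability measure and $\omega_s$ is the subordination function of $(1-s)\mu+s\nu$, then
\begin{equation}\label{eq:hom}
\tau\big(A_{\nu_\tau}-A_{\mu_\tau}\big)(z)=\int_0^1(A_\nu-A_\mu)(\omega_s(z))\,ds.
\end{equation}
Finally, $\dk(\mu_\tau,\mu_{\tau'})\le1-\tau/\tau'$ for $\tau\le\tau'<1$.
\end{lem}

\begin{proof}
Let $\omega\in\C_+$ be any solution. The equation says that $\int q\,d\mu=1-\tau$, and its imaginary part says that
$$\int|q|^2d\mu=(1-\tau)\frac{\im(\omega-z)}{\im\omega}.$$
This gives $\im\omega>\im z$ and \eqref{eq:q}. If $\tilde\omega$ is a different solution, subtracting the two equations gives $\int q\tilde q\,d\mu=1-\tau$. That contradicts \eqref{eq:q} and the Cauchy--Schwarz inequality.

The derivative of $G_\mu(w)-(1-\tau)/(w-z)$ at $w=\omega$ equals $(\omega-z)^{-2}(1-\tau-\int q^2d\mu)$, which is not zero. By the implicit function theorem, $\omega$ is smooth in $z$, in $\tau$, and along line segments of measures. By \eqref{eq:sub}, $\omega$ is a critical point of $w\mapsto A_\mu(w)-(1-\tau)\arg(w-z)$. Hence the right side of \eqref{eq:A} may be differentiated in any of these parameters with $\omega$ held fixed.

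Differentiating in $z$ and using \eqref{eq:sub}, we see that the two sides of \eqref{eq:A} differ by a constant. Both tend to $\tau\pi/2$ as $z\to i\infty$, so \eqref{eq:A} holds. Differentiating in $s$ gives \eqref{eq:hom}. Differentiating in $\tau$ gives $\partial_\tau(\tau A_{\mu_\tau})=\arg(\omega-z)\in(0,\pi)$. Therefore
$$\tau'(A_{\mu_{\tau'}}-A_{\mu_\tau})=(\tau'A_{\mu_{\tau'}}-\tau A_{\mu_\tau})-(\tau'-\tau)A_{\mu_\tau}$$
is a difference of two numbers in $[0,\pi(\tau'-\tau)]$. This proves the last claim.
\end{proof}

\subsection{The Sign Lemma.}\label{sec:sign} In this section and the next, $p=\prod_{j=1}^n(x-x_j)$ is a fixed real-rooted polynomial, and Lemma~\ref{lem:sub} is applied to the measure $[p]$. Set
$$N(x)=\#\{\text{roots of }p^{(k)}\text{ in }(x,\infty)\},\qquad M(x)=\ell\cdot[p]_\tau((x,\infty)).$$
The next two lemmas concern one point $x$, which we translate to $0$. Let $d\ge0$ be the multiplicity of $0$ as a root of $p$.

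\begin{lem}\label{lem:bdry}
If $d\ge k$, then $M(0)=N(0)$ and $\ell\cdot[p]_\tau(\{0\})=d-k$. If $d<k$, then $[p]_\tau(\{0\})=0$, and $w_0=\lim_{\eta\downarrow0}\omega(i\eta)$ exists and is neither $0$ nor a root of $p$. In that case the numbers $q_j=w_0/(w_0-x_j)$ satisfy $\sum q_j=k$ and $\sum|q_j|^2\le k$, and
\begin{equation}\label{eq:M}
\pi M(0)=\sum_{j=1}^n\arg(w_0-x_j)-k\arg w_0.
\end{equation}
\end{lem}

\begin{proof}
Let $z=i\eta$. Then $\omega$ solves $(\omega-z)p'(\omega)=kp(\omega)$, a polynomial equation with leading coefficient $\ell$. As $\eta\downarrow0$, the point $\omega$ stays bounded and its cluster set is finite and connected. So it has a limit $w_0$. By \eqref{eq:bv}, \eqref{eq:sub} and \eqref{eq:A},
\begin{equation}\label{eq:lim}
\begin{split}
\ell\cdot[p]_\tau(\{0\})&=\lim\frac{kz}{\omega-z},\\
\pi M(0)+\frac{\pi\ell}2[p]_\tau(\{0\})&=\lim\Big(\sum_j\arg(\omega-x_j)-k\arg(\omega-z)\Big).
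\end{split}
\end{equation}
Also $\sum q(x_j)=k$ and $\sum|q(x_j)|^2<k$ by \eqref{eq:q}.

Suppose $w_0\ne0$. The $q(x_j)$ are bounded, so $p(w_0)\ne0$, and $q(x_j)\to q_j$. All $n$ limits are nonzero and $d$ of them equal $1$. Since $\sum|q_j|^2\le k<n$, we get $d<k$. The other assertions for this case follow from \eqref{eq:lim}.

Suppose $w_0=0$. Then $q(x_j)\to0$ whenever $x_j\ne0$. Hence $d\ge1$ and $q(0)=1-z/\omega\to k/d$, and the bound on $\sum|q(x_j)|^2$ gives $d\ge k$. The first limit in \eqref{eq:lim} is therefore $d-k$. We also have $\arg(\omega-z)-\arg\omega\to0$, and $\arg\omega\to\pi/2$ if $d>k$. So the second limit is $\pi\#\{j:x_j>0\}+\pi(d-k)/2$, and $M(0)=\#\{j:x_j>0\}$. By Rolle's theorem, differentiating a real-rooted polynomial that vanishes at $0$ does not change its number of positive roots. Applying this $k$ times gives $N(0)=\#\{j:x_j>0\}$.
\end{proof}

\begin{lem}\label{lem:sign}
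If $d<k$ and $m=M(0)$ is an integer, then $(-1)^mp^{(k)}(0)>0$.
\end{lem}

\begin{proof}
The rational function $f(w)=(-1)^mp(w)/w^k$ has poles at $0$ and $\infty$. By \eqref{eq:M}, the value $h=f(w_0)$ is positive. We have
\begin{equation}\label{eq:S}
\frac{wf'}{f}=\sum_j\frac{w}{w-x_j}-k,\qquad\im\frac{wf'}{f}=-S(w)\im w,\qquad S(w):=\sum_j\frac{x_j}{|w-x_j|^2}.
\end{equation}
In particular $f'(w_0)=0$. We will construct an arc in the upper half-plane, from the positive to the negative axis, along which $f$ is positive and $\arg w$ increases.

\smallskip
\textit{Step 1: if $w\in\C_+$ and $|f(w)|<h$, then $S(w)\ne0$.} On the circle $w=\rho e^{i\varphi}$,
\begin{equation}\label{eq:conc}
\log|f|=\frac12\sum_j\log(\rho^2-2\rho x_j\cos\varphi+x_j^2)-k\log\rho
\end{equation}
is a concave function of $\cos\varphi$, with derivative $-\rho S(w)$. Thus a zero of $S$ in $\C_+$ maximizes $|f|$ on its circle.

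The point $w_0$ also maximizes $|f|$ on its circle. If $w_0\in\C_+$, this is because $S(w_0)=0$ by \eqref{eq:S}. If $w_0$ is real, then $w_0S(w_0)=\sum(q_j^2-q_j)\le0$, which is the sign required for a maximum at the endpoint $\cos\varphi=\operatorname{sgn}w_0$.

By Hadamard's three circles theorem, $\log\max_{|w|=\rho}|f(w)|$ is convex in $\log\rho$. It dominates $\log|f(\rho w_0/|w_0|)|$, and the two agree at $\rho=|w_0|$, where the latter has derivative zero. Hence the convex function is minimal at $\rho=|w_0|$. So the maximum of $|f|$ on \emph{every} circle about $0$ is at least $h$, and Step 1 follows.

\smallskip
\textit{Step 2: descending arcs.} Consider an arc $\gamma(s)$, $s>0$, that issues from $w_0$, lies in $\C_+$ for small $s$, and satisfies $f(\gamma(s))=he^{-s}$. As long as it remains in $\C_+$, Step 1 and \eqref{eq:S} show that $f'(\gamma)\neq0$, so the arc can be continued. They also show that
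$$\frac{d}{ds}\arg\gamma=\im\frac{-f(\gamma)}{\gamma f'(\gamma)}\ne0.$$
Thus $\arg\gamma$ is strictly monotone.

Let $(0,s_1)$, with $s_1\le\infty$, be the maximal interval on which $\gamma$ is defined and lies in $\C_+$. The set $\{|f|\le h\}$ is compact in $\C\setminus\{0\}$. Hence, as $s\uparrow s_1$, the arc converges to a point of the finite set $f^{-1}(he^{-s_1})$. This point is real: by maximality if $s_1<\infty$, and because the zeros of $f$ are real if $s_1=\infty$. Consequently $\gamma$ ends on the negative axis if its argument increases, and on the positive axis if its argument decreases.

\smallskip
\textit{Step 3: an arc joining the two half-axes.} Put
$$\sigma^2=\Big(w\frac d{dw}\Big)^2\log f\,\Big|_{w=w_0}=\sum_jq_j(1-q_j)=k-\sum_jq_j^2.$$
If $w_0\in\C_+$, then
$$\re\sigma^2\ge\sum_j\big(|q_j|^2-\re q_j^2\big)=2\sum_j(\im q_j)^2>0,$$
because some $x_j$ is nonzero. In the coordinate $\log w$, two descending arcs leave $w_0$, in the directions $\pm i/\sigma$. These directions have imaginary parts of opposite signs. By Step 2, one arc ends on each half-axis, and their union is the arc we want.

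If $w_0$ is real, write $f(w)=h(1+a(w-w_0)^\nu+\cdots)$ with $a\in\R\setminus\{0\}$ and $\nu\ge2$. If $\nu\ge3$, a descending arc enters $\C_+$ at the angle $\pi/\nu$ or $2\pi/\nu$, according to the sign of $a$. If $\nu=2$, then $\sigma^2\ge0$ forces $a>0$, and a descending arc enters at the angle $\pi/2$. In each case the argument along this arc starts from $0$ or $\pi$. By Step 2, the arc ends on the opposite half-axis.

\smallskip
\textit{Step 4: the sign.} Write $f(w)=\sum_ja_jw^j$. The coefficients are real and $a_0=(-1)^mp^{(k)}(0)/k!$. The function
$$\Psi(w)=\im\Big(a_0\log w+\sum_{j\ne0}\frac{a_j}{j}w^j\Big)$$
is continuous on $\overline{\C_+}\setminus\{0\}$. It equals $0$ on the positive axis and $\pi a_0$ on the negative axis. Along our arc, traversed from the positive axis to the negative one,
$$d\Psi=\im\Big(f\,\frac{dw}w\Big)=f\,d\arg w>0.$$
Hence $a_0>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}
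\begin{proof}
By Lemma~\ref{lem:bdry}, the atoms of $[p]_\tau$ are the roots of $p$ of multiplicity greater than $k$. At such a point $M=N$, and $M$ and $N$ have the same jump. Let $a<b$ be consecutive elements of the set consisting of these atoms and $\pm\infty$. Then $M(a)=N(a)$ and $M(b-)=N(b-)$, and $M$ is continuous and nonincreasing on $(a,b)$.

If $x\in(a,b)$ and $M(x)$ is an integer, then $N(x)\equiv M(x)\pmod2$. This follows from Lemma~\ref{lem:sign} if $x$ has multiplicity less than $k$, and from Lemma~\ref{lem:bdry} if it has multiplicity $k$.

For each integer $m$ from $M(a)$ down to $M(b-)$, choose any point at which $M=m$, allowing $a$ and $b-$ for the first and last. Between two successive points $N$ changes parity, so it drops by at least $1$. The total drop available is $M(a)-M(b-)$, which is the number of steps. Hence $N=M$ at each chosen point, and therefore wherever $M$ is an integer. By monotonicity, $\lfloor M\rfloor\le N\le\lceil M\rceil$ on all of $(a,b)$.
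\end{proof}

\subsection{The Probabilistic Lemma.} We return to random roots. It remains to compare $[p_n]_\tau$ with $\mu_\tau$. Bounding the integrand in \eqref{eq:hom} by $\pi\,\dk([p_n],\mu)$ would give an error of order $\sqrt n/\ell$, which is too large. We gain by showing that $\omega_s(z)$ stays far from most of the mass of $\mu$.

Translate so that $0$ is a median of $\mu$, and define
$$\psi(R)=\int\min\Big(\frac{y^2}{R^2},1\Big)d\mu(y),\qquad B(y)=\#\{j:x_j>y\}-n\mu((y,\infty)).$$
By Fubini's theorem, for $w\in\C_+$,
$$Z(w):=n\big(A_{[p_n]}-A_\mu\big)(w)=\int_\R\frac{\im w}{|w-y|^2}\,B(y)\,dy.$$
We write $\|\cdot\|_\kappa$ for the $L^\kappa$ norm of a random variable.

\begin{lem}\label{lem:prob}
For $V>0$, let $W(V)=\sup\{|Z(w)|:w\in\C_+,\ n\psi(|w|)\le V\}$. There is an absolute constant $C$ such that for all $\kappa\ge2$,
$$\|W(V)\|_\kappa\le C\big(\sqrt{\kappa V}+\kappa\big).$$
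\end{lem}

\begin{proof}
We use Bernstein's inequality in the following form. A sum of independent centered variables, each bounded by $2$ and with total variance at most $4V$, has $L^\kappa$ norm at most $C(\sqrt{\kappa V}+\kappa)$.

Let $2a=\inf\{R>0:n\psi(R)\le V\}$. Every $w$ in the supremum has $|w|\ge2a$. If $a>0$, then
$$n\mu(\{|y|>a\})\le n\psi(a)\le4n\psi(2a)\le4V.$$
If $a=0$, then $n\mu(\{|y|>0\})\le V$. We split the integral defining $Z$ at $|y|=a$.

\smallskip
\textit{The outer part} is at most $\pi\sup_{|y|>a}|B(y)|$. Let $K=\#\{j:x_j>a\}$, so that $\E K\le4V$. Conditionally on $K$, the points above $a$ are i.i.d. Let $D$ be the Kolmogorov distance between their empirical distribution and their law. Then
$$\sup_{y>a}|B(y)|\le KD+|K-\E K|.$$
The Dvoretzky--Kiefer--Wolfowitz inequality, applied conditionally, gives $\|KD\|_\kappa\le C\sqrt\kappa\,\|\sqrt K\|_\kappa$. Bernstein's inequality bounds $\|K-\E K\|_\kappa$ as required and also gives $\|\sqrt K\|_\kappa\le C\sqrt{V+\kappa}$. The range $y<-a$ is treated in the same way, using $B(y)=n\mu((-\infty,y])-\#\{j:x_j\le y\}$.

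\smallskip
\textit{The inner part} occurs only if $a>0$. For $|y|\le a$ we have
$$\frac{\im w}{|w-y|^2}=-\im\sum_{m\ge0}\frac{y^m}{w^{m+1}}.$$
So, uniformly in $|w|\ge2a$, the inner part is at most
$$\sum_{m\ge0}2^{-m-1}|T_m|,\qquad T_m=\frac1a\int_{-a}^a\Big(\frac ya\Big)^mB(y)\,dy.$$
Here $T_m=\sum_j(\phi_m(x_j)-\E\phi_m(X))$, where $\phi_m(x)=a^{-1}\int_0^x(y/a)^m\mathbf 1_{\{|y|\le a\}}\,dy$. Since $|\phi_m(x)|\le\min(|x|/a,1)$, the variance of $T_m$ is at most $n\psi(a)\le4V$. Bernstein's inequality and summation over $m$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dkw}}
\begin{proof}
Use \eqref{eq:hom} with $\nu=[p_n]$. Fix $z\in\C_+$ and $s<1$, and put
$$R=|\omega_s(z)|,\qquad x=\re z,\qquad\theta^2=\frac{\tau}{1-s}.$$
The measure $(1-s)\mu+s[p_n]$ dominates $(1-s)\mu$, and $1-q(y)=(z-y)/(\omega_s-y)$. So the last inequality in \eqref{eq:q} gives
$$\int\Big(\frac{|x-y|}{R+|y|}\Big)^2d\mu(y)\le\theta^2.$$
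Let $b=\min(|x|/R,1)$. On a closed half-line where $xy\le0$, the quotient inside the integral is at least $b$. Such a half-line has mass at least $1/2$, so $b\le\sqrt2\,\theta$. For every $y$,
$$\frac12\min\Big(\frac{|y|}R,1\Big)\le\frac{|y|}{R+|y|}\le\frac{|x-y|}{R+|y|}+b.$$
Taking norms in $L^2(\mu)$, we obtain $\psi(R)\le4(1+\sqrt2)^2\theta^2\le24\theta^2$. That is,
$$n\psi(|\omega_s(z)|)\le\frac{24\ell}{1-s},$$
whatever the point $z$ and the sample. Now \eqref{eq:hom} and Theorem~\ref{thm:det} give
$$\Delta:=\ell\cdot\dk\big([p_n^{(k)}],\mu_\tau\big)\le1+\frac1\pi\int_0^1W\Big(\frac{24\ell}{1-s}\Big)ds.$$
Since $(1-s)^{-1/2}$ is integrable, Lemma~\ref{lem:prob} and Minkowski's inequality yield $\|\Delta\|_\kappa\le C(\sqrt{\kappa\ell}+\kappa)$. For $\kappa\le\ell$ this is at most $2C\sqrt{\kappa\ell}$. For $\kappa>\ell$ we use $\Delta\le\ell\le\sqrt{\kappa\ell}$ instead. Thus $\|\Delta/\sqrt\ell\|_\kappa\le C\sqrt\kappa$ for all $\kappa\ge2$, which is equivalent to the stated tail bound.
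\end{proof}

\subsection{Proof of Theorem \ref{thm:sc} and the Corollary}
\begin{proof}[Proof of Theorem \ref{thm:sc}]
By Lemma~\ref{lem:sub}, $\dk(\mu_\tau,\mu_{1/L})\le1-\tau L\le\tau$. Together with Theorem~\ref{thm:dkw}, this shows that $\dk([p_n^{(k)}],\mu_{1/L})\to0$ in probability. The distance $\dk$ is invariant under $y\mapsto(y-b_n)/a_n$. This map sends $\mu_{1/L}$ to $\lambda_n^{\boxplus L}$, where $\lambda_n$ is the law of $(X-b_n)/(La_n)$. So the rescaled roots have a given limit in probability exactly when $\lambda_n^{\boxplus L}$ has that limit.

Bercovici \& Pata \cite[Theorem 3.4]{bp} proved that, for any probability measures $\lambda_n$ and integers $L\to\infty$, the classical powers $\lambda_n^{*L}$ converge to an infinitely divisible law if and only if $\lambda_n^{\boxplus L}$ converges to its free counterpart. (They take $L$ strictly increasing, and the general case follows by passing to subsequences.) The free counterpart of $\mathcal N(0,1)$ is the semicircle law.
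\end{proof}

\begin{proof}[Proof of the Corollary]
Since $\beta\ge1$, we may assume $\tau\le1/2$. With $L=\lfloor1/\tau\rfloor$, Theorem~\ref{thm:det} and Lemma~\ref{lem:sub} give $\dk([p^{(k)}],[p]_{1/L})\le1/\ell+\tau$. The free Berry--Esseen theorem, in the form of Maejima \& Sakuma \cite[Theorem 1.1]{ms} (see also Chistyakov \& G\"otze \cite{cg}), states that $[p]_{1/L}$, dilated by $\sqrt L$, is within Kolmogorov distance $C\beta/\sqrt L$ of the semicircle law. Replacing $\sqrt L$ by $\tau^{-1/2}$ is a dilation by $1+O(\tau)$, which costs a further $O(\tau)$.
\end{proof}

\subsection{The Saddle Point.} From now on $\E X=0$, $\E X^2=1$, $\ell\to\infty$ and $\ell=o(n)$. For $u=2\cos\alpha$ with $0<\alpha<\pi$, put
$$R=\sqrt{n/\ell},\qquad\xi=\overline x+\frac uR,\qquad\varepsilon_j=\frac{x_j-\xi}R.$$
For $v\in\C_+$ define, with principal logarithms,
$$g_n(v)=\log v+\frac1\ell\sum_j\log\Big(1-\frac{\varepsilon_j}v\Big),\qquad g(v)=\log v+\frac uv-\frac1{2v^2}.$$
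We apply Cauchy's formula to $p_n(\xi+Rv)$, and to the generating function $e^{xt-t^2/2}$ of the Hermite polynomials with $t=\sqrt\ell/v$. For any $\rho>0$ this gives
\begin{equation}\label{eq:int}
\begin{split}
H_n(\sqrt n\,\overline x+u\sqrt\ell)&=Q_n\,\frac{\ell!}{\pi\ell^{\ell/2}}\re\int_0^\pi e^{\ell g_n(\rho e^{i\varphi})}d\varphi,\qquad Q_n=\frac{n^\ell k!}{n!},\\
He_\ell(u\sqrt\ell)&=\frac{\ell!}{\pi\ell^{\ell/2}}\re\int_0^\pi e^{\ell g(\rho e^{i\varphi})}d\varphi.
\end{split}
\end{equation}
The function $g$ has the critical point $v_0=e^{i\alpha}$, and
\begin{equation}\label{eq:g}
\begin{split}
\Lambda(u):=g(v_0)&=\frac12+\frac{u^2}4+i(\alpha-\sin\alpha\cos\alpha),\\
v_0^2g''(v_0)&=1-v_0^{-2}=2\sin\alpha\;e^{i(\pi/2-\alpha)}.
\end{split}
\end{equation}

\begin{lem}\label{lem:saddle}
Almost surely the following holds for large $n$, uniformly for $u$ in compact subsets of $(-2,2)$. The function $g_n$ has a critical point $v_n=v_0+o(1)$, smooth in $u$. The value $\Lambda_n(u)=g_n(v_n)$ satisfies $\Lambda_n=\Lambda+o(1)$ and $\Lambda_n'=e^{-i\alpha}+o(1)$, and
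\begin{equation}\label{eq:PR}
H_n(\sqrt n\,\overline x+u\sqrt\ell)=Q_n\sqrt{\frac2{\sin\alpha}}\;\ell^{\ell/2}e^{\ell(\re\Lambda_n-1)}\big(\cos\Phi_n(u)+o(1)\big),
\end{equation}
where $\Phi_n=\ell\im\Lambda_n+\alpha/2-\pi/4$. The same formula holds for $He_\ell(u\sqrt\ell)$, with $1$ and $\Lambda$ in place of $Q_n$ and $\Lambda_n$. Finally, $\ell\im\Lambda_n(u)=\pi M(\xi)$, where $M$ is the function of \S\ref{sec:sign} for $p=p_n$.
\end{lem}

\begin{proof}
We have $\sum\varepsilon_j=-\ell u$. By the strong law of large numbers, $\xi\to0$ and
$$\frac1\ell\sum_j\varepsilon_j^2=\frac1n\sum_j(x_j-\xi)^2\to1.$$
For $v$ in a compact subset of $\C_+$ and all real $\varepsilon$,
$$\Big|\log\Big(1-\frac\varepsilon v\Big)+\frac\varepsilon v+\frac{\varepsilon^2}{2v^2}\Big|\le C\varepsilon^2\min(|\varepsilon|,1).$$
For fixed $R_0$ and large $n$,
$$\frac1\ell\sum_j\varepsilon_j^2\min(|\varepsilon_j|,1)\le\frac1n\sum_j(|x_j|+1)^2\min\Big(\frac{|x_j|+1}{R_0},1\Big).$$
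The right side converges to its expectation, which tends to $0$ as $R_0\to\infty$. Hence $g_n-g\to0$ locally uniformly on $\C_+$, together with all derivatives in $v$.

Since $g''(v_0)\ne0$, Rouch\'e's theorem and the implicit function theorem provide a nondegenerate critical point $v_n=v_0+o(1)$ depending smoothly on $u$. At this point $\sum1/(v_n-\varepsilon_j)=k/v_n$, so
$$\Lambda_n'(u)=\frac1n\sum_j\frac1{v_n-\varepsilon_j}=\frac{1-\tau}{v_n}=e^{-i\alpha}+o(1).$$

Take $\rho=|v_n|$ in \eqref{eq:int}. For small $\theta$,
$$g_n(v_ne^{i\theta})=\Lambda_n-\tfrac12\sigma_n^2\theta^2+O(|\theta|^3),\qquad\sigma_n^2=v_0^2g''(v_0)+o(1),$$
and $\re\sigma_n^2=2\sin^2\alpha+o(1)$ is bounded below. So there are constants $\theta_0,c>0$ such that $\re g_n\le\re\Lambda_n-c\theta^2$ for $|\theta|\le\theta_0$. As in \eqref{eq:conc}, $\re g_n$ is concave in $\cos\varphi$ on the circle. Hence it is at most $\re\Lambda_n-c\theta_0^2$ on the rest of the half circle. Laplace's method now evaluates the integral as $e^{\ell\Lambda_n}\sqrt{2\pi/\ell}\,\sigma_n^{-1}(1+o(1))$. Stirling's formula and \eqref{eq:g} give \eqref{eq:PR}. The argument for $He_\ell$ is the same, because $\re g(e^{i\varphi})=\frac12+u\cos\varphi-\cos^2\varphi$.

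Finally, $\xi+Rv_n\in\C_+$ is a simple solution of the first equation in \eqref{eq:sub} for the measure $[p_n]$ and $z=\xi$. It therefore persists for $z=\xi+i\eta$ with $\eta$ small. By the uniqueness in Lemma~\ref{lem:sub}, it is the limit of $\omega(\xi+i\eta)$. Then \eqref{eq:lim} shows that $[p_n]_\tau$ has no atom at $\xi$ and that
$$\pi M(\xi)=\sum_j\arg(v_n-\varepsilon_j)-k\arg v_n=\ell\im\Lambda_n(u).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
\begin{proof}
Since $\im\Lambda(u)=\pi\int_u^2\varrho$, the semicircle law follows from Lemma~\ref{lem:saddle} and Theorem~\ref{thm:det}.

Suppose $|u_i|\le2-\delta/2$. Theorem~\ref{thm:det}, applied at $r_i$ and just to its left, gives $\ell-i\le M(r_i)\le\ell-i+1$. Therefore
$$\big|\Phi_n(u_i)-(\ell-i+\tfrac12)\pi\big|\le\frac{3\pi}4.$$
On the other hand, \eqref{eq:PR} gives $\cos\Phi_n(u_i)=o(1)$. Together these force
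\begin{equation}\label{eq:quant}
\Phi_n(u_i)=(\ell-i+\tfrac12)\pi+o(1).
\end{equation}
If $|u_i|\le2-\delta$, the semicircle law shows that $u_{i+1}$ exists and $|u_{i+1}|\le2-\delta/2$ for large $n$. So \eqref{eq:quant} holds for both indices, and $\Phi_n(u_i)-\Phi_n(u_{i+1})=\pi+o(1)$. Since
$$\Phi_n'(u)=-\ell(\sin\alpha+o(1))=-\pi\ell(\varrho(u)+o(1)),$$
the mean value theorem gives first $u_{i+1}-u_i=O(1/\ell)$ and then the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:her}}
\begin{proof}
We write $\op$ and $\Op$ for bounds in probability. Assume that $c_n=\ell/\sqrt n$ is bounded, and put
$$m_3=\E X^3,\qquad m_4=\E X^4,\qquad D_n=\ell\Big(\frac1n\sum_jx_j^2-1\Big).$$
By the central limit theorem, $D_n/c_n\to\mathcal N(0,m_4-1)$ in law. We take $u=y/\sqrt\ell$. All estimates below are uniform for $y$ in compact sets.

We have $\xi=\Op(n^{-1/2})$ and $R\ge cn^{1/4}$. The fourth moment gives $\max_j|x_j|=o(n^{1/4})$ almost surely, so $\max_j|\varepsilon_j|=\op(1)$. Since $X^3\in L^{4/3}$, the Marcinkiewicz--Zygmund law of large numbers gives $n^{-1}\sum x_j^3=m_3+o(n^{-1/4})$ almost surely. Also $nR^{-3}=c_n\sqrt\ell=O(n^{1/4})$ and $nR^{-4}=c_n^2$. Hence, up to errors $\op(1)$,
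$$\sum\varepsilon_j^2=\ell+D_n,\qquad\sum\varepsilon_j^3=m_3c_n\sqrt\ell,\qquad\sum\varepsilon_j^4=m_4c_n^2,\qquad\sum|\varepsilon_j|^5=0.$$
So in a fixed neighborhood of $v=i$, the difference $h=g_n-g$ satisfies
$$\ell h(v)=-\frac{D_n}{2v^2}-\frac{m_3c_n\sqrt\ell}{3v^3}-\frac{m_4c_n^2}{4v^4}+\op(1).$$
In particular $h=\Op(\ell^{-1/2})$, and Taylor expansion about $v_0$ gives
$$\Lambda_n=\Lambda+h(v_0)-\frac{h'(v_0)^2}{2g''(v_0)}+\Op(\ell^{-3/2}).$$
Here $v_0\to i$, $g''(v_0)\to-2$ and $v_0^{-3}=i-3y/(2\sqrt\ell)+O(1/\ell)$. Therefore
$$\ell(\Lambda_n-\Lambda)=\frac{D_n}2+\frac{m_3c_ny}2+\frac{(m_3^2-m_4)c_n^2}4-\frac{i\,m_3c_n\sqrt\ell}3+\op(1).$$
Moreover $\log Q_n=c_n^2/2+o(1)$ and $\ell\Lambda=\ell/2+y^2/4+i(\ell\pi/2-y\sqrt\ell)+o(1)$. With $E_\ell=\sqrt2\,(\ell/e)^{\ell/2}$, Lemma~\ref{lem:saddle} becomes
\begin{align}
\frac{He_\ell(y)}{E_\ell}&=e^{y^2/4}\cos\Big(y\sqrt\ell-\frac{\ell\pi}2\Big)+o(1),\label{eq:He}\\
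\frac{H_n(\sqrt n\,\overline x+y)}{E_\ell}&=e^{y^2/4+\Gamma_n(y)}\cos\Big(\Big(y+\frac{m_3c_n}3\Big)\sqrt\ell-\frac{\ell\pi}2\Big)+\op(1),\label{eq:Hn}
\end{align}
where
$$\Gamma_n(y)=\frac{D_n}2+\frac{m_3c_ny}2+\frac{(2+m_3^2-m_4)c_n^2}4.$$
Since $\sqrt n\,\overline x$ is tight, we may substitute $y=x-\sqrt n\,\overline x$ with $x\in I$. If $c_n\to0$, then $\Gamma_n=\op(1)$, and comparing \eqref{eq:He} with \eqref{eq:Hn} proves the first part.

Now let $c_n\to c>0$, and suppose \eqref{eq:her} holds for some $\gamma_n\to\mathcal N(0,1)$. Fix $x$ in the interior of $I$, and compare the maxima of $|H_n|$ and $|He_\ell(\,\cdot+\gamma_n)|$ over $[x,x+2\pi/\sqrt\ell]$. By \eqref{eq:He} and \eqref{eq:Hn},
$$\frac{(x+\gamma_n)^2}4=\frac{(x-\sqrt n\,\overline x)^2}4+\Gamma_n(x-\sqrt n\,\overline x)+\op(1).$$
Subtracting this relation at two values of $x$ gives $\gamma_n=-\sqrt n\,\overline x+m_3c+\op(1)$. Both $\gamma_n$ and $-\sqrt n\,\overline x$ tend to $\mathcal N(0,1)$, so $m_3=0$. The relation then says that $D_n\to(m_4-2)c^2/2$ in probability. But $D_n$ tends in law to a centered Gaussian of variance $(m_4-1)c^2$. This requires both $m_4=1$ and $m_4=2$, a contradiction.
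\end{proof}

\section{Comments and Remarks}

\subsection{The rate in Theorem \ref{thm:dkw}.}\label{sec:sharp} Fix any $1\le\ell\le n$ and take
$$\mu=\Big(1-\frac\tau2\Big)\delta_0+\frac\tau2\,\delta_1.$$
The atom formula $\tau\mu_\tau(\{y\})=(\mu(\{y\})-1+\tau)_+$ of \cite[Theorem 3.1]{bb} gives $\mu_\tau(\{0\})=1/2$. The number $K$ of roots of $p_n$ at $1$ is binomial, with mean $\ell/2$, variance at least $\ell/4$ and fourth central moment $O(\ell^2)$. If $K\le\ell$, then $p_n^{(n-\ell)}$ vanishes at $0$ to order exactly $\ell-K$. Comparing the atoms at $0$ and using H\"older's inequality, we find
$$\E\,\dk\big([p_n^{(n-\ell)}],\mu_\tau\big)\ge\frac{\E(\ell/2-K)_+}{2\ell}=\frac{\E|K-\ell/2|}{4\ell}\ge\frac c{\sqrt\ell}.$$

\subsection{A classical example.} Let $p=(x^2-1)^\ell$ and $n=2\ell$. Then $p^{(\ell)}$ is a multiple of the Legendre polynomial, and $[p]_{1/2}$ is the arcsine law on $[-1,1]$. Theorem~\ref{thm:det} says that the roots $\cos\theta_i$ satisfy $(i-1)\pi/\ell<\theta_i<i\pi/\ell$, a well-known property of Legendre polynomials. The theorem extends this separation to all derivatives of all real-rooted polynomials.

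\subsection{Open problems.} The best constant in Theorem~\ref{thm:det} lies in $[1/2,1]$, and we have not determined it. It would also be interesting to know whether the roots of the finite free convolution $p\boxplus_nq$ of \cite{mss} interlace the quantiles of $[p]\boxplus[q]$ in the same way. Our proof uses the single contour integral for a derivative and does not directly cover that case.

\end{document}
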